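# Elliptic and K3 surfaces of degrees 12, 13 and 14 in $\mathbb P^4$, by hand

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

By a theorem of Ellingsrud and Peskine [6], the smooth surfaces in $\mathbb P^4$ that are not of general type form finitely many families. Many of the known examples of high degree come from the syzygy method of Decker, Ein and Schreyer [4], where smoothness is usually checked by computer. Decker and Popescu [5] asked for geometric constructions of such examples.

We give a new proof of the existence of the five families found by Popescu [11, Propositions 2.1, 2.6, 3.1 and Corollary 2.4]. Below, the $E_i$ are disjoint $(-1)$-curves and $H_{\min}$ is pulled back from the minimal model.

**Theorem (Popescu).** *There exist the following smooth surfaces in $\mathbb P^4$:*

- *regular minimal proper elliptic surfaces with $d=12$, $\pi=13$, $\chi=3$ and ten skew $6$-secant lines;*
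- *regular proper elliptic surfaces with $d=12$, $\pi=14$, $\chi=3$, of each of the types $H=H_{\min}-2E_0-\sum_1^4E_i$ and $H=H_{\min}-\sum_1^5E_i$;*
- *blown-up K3 surfaces with $d=13$, $\pi=16$ and $H=H_{\min}-7E_0-\sum_1^{10}E_i$;*
- *blown-up K3 surfaces with $d=14$, $\pi=19$, $K^2=-15$ and $H=H_{\min}-4E_0-2\sum_1^4E_i-\sum_5^{14}E_j$, where $|H_{\min}|$ is very ample of degree $56$ and dimension $29$.*

In [11] the smoothness of every family is checked with Macaulay. The surfaces are then identified by means of Le Barz's formula, adjunction theory, liaison and representation theory. I know of no later proof that avoids the computer.

The present proof uses none of these tools. In each case we find the exceptional curves first, and deduce from them both the smoothness and the type of the surface. The longest calculation is that of a few $3\times3$ minors in Lemma 2.3. The minimal free resolutions in [11], and its additional surface of general type, are not treated here.

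Several ingredients come from earlier work.

- The extension of the Horrocks–Mumford bundle [7] used in Proposition 2.1 is Popescu's. We write it down in the manner of Sasakura, as in [1, §3].
- Lemma 2.4 rederives part of the description of jumping lines by Barth, Hulek and Moore [3].
- A distinguished point and plane, as in Proposition 2.7, already occur in [11].
- In degree 14, Popescu observed that the union of his surface with four planes is determinantal. He also located the exceptional quartic, and found the other exceptional curves on a Segre cubic. Section 3 turns these observations into a construction.
- The Bertini arguments are of a standard kind. See Nollet and Rao [10] for general results on reflexive sheaves singular along curves.

## 1. Preliminaries

We work over $\mathbb C$. A smooth surface in $\mathbb P^4$ is connected. By Severi's theorem it is linearly normal, unless it is a Veronese surface.

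**Double point formula.** Every smooth surface in $\mathbb P^4$ satisfies
$$d^2-10d-5HK-2K^2+12\chi=0. \tag{1.1}$$

**Bianchi's quadrics** [8, Ch. IV], [3]. For every $(t_1:t_2)\in\mathbb P^1$ the five quadrics
$$t_1t_2\,y_i^2+t_2^2\,y_{i+2}y_{i-2}-t_1^2\,y_{i+1}y_{i-1},\qquad i\in\mathbb Z_5, \tag{1.2}$$
define a curve in $\mathbb P^4$. For general $(t_1:t_2)$ it is a smooth elliptic normal quintic.

**Saint-Donat's criterion** [12]. An ample divisor $L$ with $L^2>8$ on a K3 surface is very ample, unless $LE\le2$ for some elliptic pencil $|E|$.

**Dependency loci.** The following two lemmas serve for all three elliptic families.

**Lemma 1.1.** *Let $\mathcal E$ be a rank 3 bundle on an open set $U\subset\mathbb P^4$. Let $W$ be a finite-dimensional space of sections which has rank $\ge2$ everywhere, and rank $3$ off a set of dimension $\le2$. Put $\mathcal Z=\{(x,s):s(x)=0\}\subset U\times\mathbb P(W)$. Suppose that the points where $\mathcal Z$ is not smooth of codimension $3$ map to a set of codimension $\ge2$ in $\mathbb P(W)$. Then the dependency scheme of two general sections is a smooth surface or empty.*

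*Proof.* By Bertini's theorem, the preimage in $\mathcal Z$ of a general line of $\mathbb P(W)$ is smooth of dimension 2. It maps isomorphically to the dependency scheme if the two sections have no common zero. A common zero imposes six conditions at a point of rank 3 and four at a point of rank 2, so in general there is none. ∎

**Lemma 1.2.** *Let $S$ be a smooth surface of degree $12$ with an exact sequence*
$$0\to2\mathcal O\to\mathcal E\to\mathcal I_S(5)\to0, \tag{1.3}$$
*where $\mathcal E(-5)$ has no cohomology. Suppose that $\mathcal Ext^1(\mathcal E,\mathcal O)$ is a sum of line bundles of degree $-1$ on $n\ge0$ disjoint smooth rational curves $E_i$. Then $q=0$ and $\chi=3$, the $E_i$ are $(-1)$-curves, and their contraction is a minimal proper elliptic surface. Moreover $5\pi=65+n$.*

*Proof.* Twisting (1.3) by $-5$ gives $q=0$ and $p_g=2$. Dualizing it gives an exact sequence
$$2\mathcal O\to\omega_S\to\mathcal Ext^1(\mathcal E,\mathcal O)\to0.$$
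So $KE_i=-1$, and $K-\sum E_i$ is generated by two sections. After contracting the $E_i$, the canonical class is therefore nef with square zero. Since $p_g=2$, the Kodaira dimension is one. Finally, put $K^2=-n$ in (1.1). ∎

## 2. The elliptic surfaces of degree 12 and the K3 surfaces of degree 13

**Proposition 2.1.** *There are smooth regular minimal proper elliptic surfaces in $\mathbb P^4$ with $d=12$, $\pi=13$, $\chi=3$ and exactly ten $6$-secant lines, which are pairwise skew.*

We prepare the proof by four lemmas. Take indices in $\mathbb Z_5$ and put
$$H_i=\{x_i=0\},\qquad A_i=x_{i+1}x_{i-1},\qquad B_i=x_{i+2}x_{i-2}.$$
For $a\in\mathbb C^5$, let $\mathcal E=\mathcal E_a\subset2\mathcal O(4)\oplus\mathcal O(2)$ be the sheaf of triples $(f,g,q)$ with
$$fB_i-gA_i\equiv a_i\,q\,A_iB_i \pmod{x_i}\qquad\text{for all }i. \tag{2.1}$$
These conditions force
$$f\in J=\bigcap_i(x_i,A_i)=(x_jB_j)_j,\qquad g\in J'=\bigcap_i(x_i,B_i)=(x_jA_j)_j.$$
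So $\mathcal E$ is the kernel of
$$J(4)\oplus J'(4)\oplus\mathcal O(2)\to\bigoplus_i\mathcal O_{H_i}(2)\,\varepsilon_i,\qquad (f,g,q)\mapsto\sum_i\Big(\frac f{A_i}-\frac g{B_i}-a_iq\Big)\varepsilon_i. \tag{2.2}$$
Up to scalars, the relations $x_i\varepsilon_i$ and the images of the ten generators of $J$ and $J'$ are the elements
$$x_r\varepsilon_c+x_{3r-2c}\,\varepsilon_{4r-3c},\qquad r,c\in\mathbb Z_5. \tag{2.3}$$
Let $M$ be the graded module with generators $\varepsilon_c$ in degree 0 and with relations (2.3) and $\sum a_c\varepsilon_c$.

**Lemma 2.2.** *$\mathcal E$ is a rank 3 bundle with Chern classes $(5,12,12)$. Moreover*
$$H^1(\mathcal E(k-2))=M_k,\qquad H^2(\mathcal E(k))=0\ \ (k\ne-4),\qquad H^3(\mathcal E(k))=H^4(\mathcal E(k))=0\ \ (k\ge-5).$$

*Proof.* The map (2.2) is already surjective on $J(4)\oplus J'(4)$. Otherwise the expressions (2.3) would vanish for a point $x$ and numbers $\varepsilon_c$, with $\varepsilon_0\neq0$ say. Then $x_0=0$, and $x_r\ne0$ implies $x_{3r}\varepsilon_{4r}\ne0$. So $x_1,\dots,x_4$ and $\varepsilon_1,\dots,\varepsilon_4$ are all nonzero, contradicting $x_1\varepsilon_1=0$.

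Thus $\mathcal E$ is an extension of $\mathcal O(2)$ by the subsheaf $\mathcal F=\{q=0\}$. Where $x_0x_1\ne0$, the solutions of (2.1) with $q=0$ are
$$f=\frac{x_2x_4\,g+x_3f'}{x_0x_1},\qquad g=\Big(\frac{x_4}{x_1^2}+\frac{x_2}{x_0^2}\Big)f'+x_2x_4\,g',$$
with $f',g'$ arbitrary. The affine group of $\mathbb Z_5$ preserves $\mathcal F$, up to exchanging $f$ and $g$. So $\mathcal F$ is locally free off the coordinate points.

Checking each multidegree shows that $J$, and likewise $J'$, has a resolution
$$0\to\mathcal O(-5)\xrightarrow{(x_i)}5\mathcal O(-4)\to5\mathcal O(-3)\to J\to0,$$
with middle syzygies $x_{i+2}e_{i+1}-x_{i-2}e_{i-1}$. Hence $\mathcal F$ has projective dimension $\le1$. Its non-free locus is then the degeneracy locus of an $m\times(m+2)$ matrix, which has no isolated points in a fourfold. So $\mathcal F$ and $\mathcal E$ are bundles, and $c(\mathcal E)=(1+h)^{15}(1-h)^2(1+2h)^{-4}$.

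The resolution also gives $H^1(J(k))=0$ for all $k$, $H^2(J(k))=0$ for $k\ne0$, and $H^3(J(k))=H^4(J(k))=0$ for $k\ge-1$. The remaining claims follow from (2.2). ∎

Let $\xi$ be the tautological class on the bundle $\mathbb P(\mathcal E)$ of rank one quotients. The Chern classes give
$$K_{\mathbb P(\mathcal E)}=-3\xi,\qquad \xi^4H^2=13,\qquad \xi^5H=17,\qquad \xi^6=-11. \tag{2.4}$$
Put $W=H^0(\mathcal E)$. Let $\widetilde\Gamma$ be the base scheme of $|\xi|$, and let $\Gamma\subset\mathbb P^4$ be the degeneracy scheme of $W\otimes\mathcal O\to\mathcal E$. The fibres of $\widetilde\Gamma\to\Gamma$ are linear spaces.

By (2.2), $h^0(\mathcal E)-h^1(\mathcal E)=5$. Call $a$ *good* if $h^0(\mathcal E)=5$ and $\dim\widetilde\Gamma=1$. This is an open condition. Over the good locus the curves $\widetilde\Gamma$, being complete intersections, form a flat family.

**Lemma 2.3.** *The vector $a=(1,1,0,0,1)$ is good, and for it $\widetilde\Gamma$ contains a curve of $H$-degree $1$ and $\xi$-degree $5$.*

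*Proof.* Write $q=\sum(d_jx_j^2+u_jA_j+w_jB_j)$. Comparing coefficients in (2.2), for any $a$, shows that $(f,g,q)$ is a section exactly when
$$\begin{aligned}
f&=\sum_j\big[a_jw_jA_jB_j+x_jB_j(\alpha_jx_j+a_{j-1}d_{j+2}x_{j+2}+a_{j+1}d_{j-2}x_{j-2})\big],\\
-g&=\sum_j\big[a_ju_jA_jB_j+x_jA_j(\beta_jx_j+a_{j+2}d_{j+1}x_{j+1}+a_{j-2}d_{j-1}x_{j-1})\big],\\
\alpha_j&=a_{j-1}u_{j+1}-a_{j-2}d_{j+2}=a_{j+1}u_{j-1}-a_{j+2}d_{j-2},\\
\beta_j&=a_{j+2}w_{j-2}-a_{j-1}d_{j+1}=a_{j-2}w_{j+2}-a_{j+1}d_{j-1}.
\end{aligned}$$
For our $a$, the ten conditions on $q$ are $u_1=u_4$, $d_1=d_4$, $w_1=w_4$ and
$$u_2=u_3=d_2=d_3=-w_2=-w_3=d_1-d_0=w_0-w_1.$$
So $\dim W=5$. Put
$$z=x_0,\quad p=x_1+x_4,\quad r=x_2+x_3,\quad v=p-r,\quad A=x_1x_4,\quad B=x_2x_3,$$
$$C=x_1x_2+x_3x_4,\quad D=pr-C,\quad N=A+B-C,\quad R=vD-Ar+Bp.$$
A basis of $W$ is:

| | $f$ | $g+Bq$ | $q$ |
|---|---|---|---|
| $s_1$ | $0$ | $0$ | $A$ |
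| $s_2$ | $z^2B$ | $-zBv$ | $zr$ |
| $s_3$ | $B(A+zp)$ | $B^2$ | $B+C$ |
| $s_4$ | $zR$ | $z^2N$ | $z^2+p^2-2A$ |
| $s_5$ | $A(r^2-B)+z(Br+rD-Bp)$ | $B(r^2-B)+z(pC-Ar-Bp)+z^2(C-B)$ | $r^2-B+D-zp-z^2$ |

The scheme $\Gamma$ is defined by the quintics $\Delta_{ijk}=\det(s_i,s_j,s_k)/(zAB)$. Up to sign, and with $\equiv$ meaning modulo $z$,
$$\Delta_{123}=B\big(zB+v(A+zp)\big),\qquad \Delta_{134}=z(A+zp)N-BR,$$
$$\Delta_{125}\equiv vA(r^2-B),\qquad \Delta_{135}\equiv(Ap+Br)(C-B)-A^2r,$$
$$\Delta_{234}\equiv v(p^2-2A)B,\qquad \Delta_{245}\equiv v(p^2-2A)(r^2-B).$$
We use three lines in $H_0$:
$$\lambda_0=\{p=r=0\},\qquad\lambda_1=\{x_1=x_4=0\},\qquad\lambda_2=\{x_2=x_3=0\}.$$

*Step 1: $\dim\Gamma\le1$.* The four minors above that involve $s_2$ show that $\Gamma\cap H_0\subset\{v=0\}\cup\lambda_1\cup\lambda_2$. On $\lambda_1$ we have $\Delta_{135}=-B^2r$. On the plane $z=v=0$,
$$\Delta_{134}=rB(A-B),\qquad \Delta_{135}=r\big((A+B)(C-B)-A^2\big).$$
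The last factor equals $x_1x_4^3$ on $x_2=0$, $x_1^3x_4$ on $x_3=0$, and $B(2C-3B)$ on the two lines $A=B$. It vanishes identically on none of them. So the only possible curves in $\Gamma\cap H_0$ are $\lambda_0$ and $\lambda_2$.

At the point $(0:0:1:-1:0)$ of $\lambda_0$, the differentials of $\Delta_{123},\Delta_{134},\Delta_{135}$ span $\langle dz,dp,dr\rangle$. Near a general point of $\lambda_2$, the minors $\Delta_{123},\Delta_{134},\Delta_{125}$ force successively $B=0$, $z=0$, $r=0$. So neither line lies on a surface contained in $\Gamma$. Since every surface meets $H_0$ in at least a curve, $\dim\Gamma\le1$.

*Step 2: $\dim\widetilde\Gamma=1$.* The map $(f/A,\ q-f/A):\mathcal E\to2\mathcal O_{H_0}(2)$ sends $s_1,\dots,s_5$ to
$$(0,A),\quad(0,0),\quad(B,C),\quad(0,p^2-2A),\quad(r^2-B,D). \tag{2.5}$$
So $W$ has rank $\ge2$ on $H_0\setminus(\lambda_1\cup\lambda_2)$. The same holds on $\lambda_1\cup\lambda_2$ off the coordinate points, because $d\Delta_{123}=B^2dz$ on $\lambda_1$ and $d\Delta_{134}=A^2dz$ on $\lambda_2$.

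At the $j$-th coordinate point, $d_j,\alpha_j,\beta_j$ are linear functions on the fibres of $\mathcal O(2),J(4),J'(4)$, hence on that of $\mathcal E$. They are independent enough to give rank 2 on $\langle s_4,s_5\rangle$: the values of $(d_1,\beta_1)$ are $(1,0),(0,-1)$, and those of $(d_2,\alpha_2)$ are $(0,-1),(1,1)$. The cases $j=4,3$ are symmetric.

Thus the locus of rank $\le1$ misses $H_0$, and is finite. The rank is never $0$: off $H_0$, $s_1=s_2=0$ gives $A=x_2=x_3=0$, and then $s_4=s_5=0$ gives $z^2+p^2=z+p=0$, which is impossible. So $a$ is good.

*Step 3: the line $\lambda_0$.* Each $\Delta_{ijk}$ has odd degree and is invariant under $x_i\mapsto x_{-i}$, so it vanishes on $\lambda_0$. By Step 2, $W$ generates a rank 2 subbundle of $\mathcal E|_{\lambda_0}$, and this subbundle injects into $2\mathcal O_{\lambda_0}(2)$. By (2.5), the sections $s_2$, $s_4+2s_1$ and $s_5+s_3$ therefore vanish on $\lambda_0$. So the subbundle is trivial, and the quotient is $\mathcal O(5)$. ∎

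For good $a$, Lemma 2.2 shows that $\mathcal E(1)$ is $0$-regular, hence globally generated. Call a line $\ell$ *negative* if $\mathcal E|_\ell$ has a summand $\mathcal O(-1)$, that is, if $H^1(\mathcal E|_\ell(-1))\ne0$.

**Lemma 2.4.** *For general $a$ there are exactly ten negative lines, and the pairs $(a,\ell)$ form an irreducible family.*

*Proof.* Lemma 2.2 and the Koszul resolution of $\ell$ give $H^1(\mathcal E|_\ell(-1))=M_1/I_\ell M_0$. So $\ell$ is negative exactly when it contains the columns of a nonzero matrix $n=(n_{rc})$ with
$$n_{rc}=-n_{3r-2c,\,4r-3c},\qquad na=0.$$
Such a matrix has zero diagonal and rank $\le2$. We first exclude zero columns and rows.

Suppose column $0$ vanishes. Then row $r\ne0$ is supported in $\{2r,4r\}$. As no $a_i$ vanishes, its two entries vanish together, and then so does row $-r$. Since $n_{0c}=-n_{3c,2c}$, some pair of rows $\pm r$ is nonzero. If row $2r$ is nonzero, it is independent of them. If it is zero, then $n_{0,4r}=0\ne n_{0,2r}$, so row $0$ is independent of them. Both cases contradict the rank bound.

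Suppose row $0$ vanishes, but no column does. Then rows $1,4$ are supported in $\{0,2,3\}$ and rows $2,3$ in $\{0,1,4\}$. The rows of each pair must be proportional. Hence rows $1,\dots,4$ are
$$(\kappa'\mu'^2,0,\kappa\mu,\kappa,0),\qquad(-\kappa,\kappa',0,0,\kappa'\mu'),$$
$$(\kappa\mu^2,-\kappa'\mu',0,0,-\kappa'\mu'^2),\qquad(-\kappa',0,-\kappa\mu^2,-\kappa\mu,0),$$
with nonzero parameters satisfying $\mu'=\mu^2$ and $\mu^5=1$. These are five pencils of rank 2 matrices. Their kernels sweep out at most a threefold in $\mathbb P^4$, which a general $a$ avoids.

So $n$ has no zero row or column, and column $c$ is the point $\ell\cap H_c$. Thus $n_{rc}=p_{rc}/y_c$, where the $p_{rc}$ are Plücker coordinates of $\ell$ and $y_c\neq0$. The matrix $K_{rc}=n_{rc}/y_r$ is skew of rank 2. The relations on $n$ say that $K_{r,r+k}/y_{r+3k}$ is invariant under $r\mapsto r-3k$. So
$$K_{r,r+k}=t_k\,y_{r+3k},\qquad t_{-k}=-t_k.$$
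Conversely, every such $K$ of rank 2, with all $y_i\ne0$ and $Ka=0$, gives a negative line.

These matrices $K$ form the Segre variety $\mathbb P^1\times\mathbb P^4\subset\mathbb P^9$, of degree 5. Its intersection $\Sigma$ with the Grassmannian $G(2,5)$ is defined by the Pfaffians of $K$, which are the quadrics (1.2). Every component of $\Sigma$ has dimension $\ge2$, so $\Sigma$ is an irreducible, generically reduced surface.

The condition $Ka=0$ defines a quadric fourfold in $G(2,5)$. By Kleiman's transversality theorem [9] and Bézout's theorem, for general $a$ it meets $\Sigma$ in $5\cdot2=10$ distinct points, at which no $t_1,t_2,y_i$ vanishes. The ten lines are distinct, since $p_{i,i+1}p_{i,i-1}=-t_1^2\,y_i\prod_j y_j$ recovers $y$, and then $t$. Finally, the pairs $(a,\ell)$ form an open subset of a vector bundle over $\Sigma$. ∎

**Lemma 2.5.** *For general $a$, the scheme $\Gamma\cong\widetilde\Gamma$ is the disjoint union of the ten negative lines and a smooth rational curve of degree $7$. The class $\xi$ has degree $-1$ on each component.*

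*Proof.* Since $\mathcal E(1)$ has a linear presentation, the fibres of the morphism given by $|\xi+H|$ are linear subspaces of $\mathbb P^4$. On them $\xi=-H$, so those of positive dimension lie in the curve $\widetilde\Gamma$. Thus the curves of $(\xi+H)$-degree zero are the unique lifts of the ten negative lines.

By (2.4), $(\xi+H)\cdot\widetilde\Gamma=6$. For the vector of Lemma 2.3, a single curve already has $(\xi+H)$-degree 6. So the special cycle has exactly one component of positive $(\xi+H)$-degree, and it has multiplicity one. The same then holds for general $a$, because each component specializes to an effective cycle of the same degree.

The ten lines have a common multiplicity $m$ in $\widetilde\Gamma$, by the irreducibility in Lemma 2.4. From $10m\le17$ we get $m=1$. So $\widetilde\Gamma$ is reduced, and by (2.4) its remaining component has $H$-degree $7$ and $\xi$-degree $-1$.

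Adjunction gives $\omega_{\widetilde\Gamma}=\mathcal O(2\xi)$. For a component $Y$ with residual curve $Y'$, it follows that
$$-2=2p_a(Y)-2+\operatorname{length}(Y\cap Y').$$
So the components are smooth, rational and disjoint. None lies in a fibre of $\mathbb P(\mathcal E)$, hence $\widetilde\Gamma\cong\Gamma$. ∎

*Proof of Proposition 2.1.* Take $a$ general. Near a point of $\Gamma$, the evaluation map is $\mathrm{id}_2\oplus(z_1,z_2,z_3)$ in suitable frames, where the $z_i$ are local equations of $\Gamma$. So $\mathcal Z$ has equations $w_1=w_2=z_1w_3+z_2w_4+z_3w_5=0$, and is smooth.

By Lemma 1.1, two general sections give a sequence (1.3) with $S$ smooth of degree $c_2=12$. By Lemma 2.2, $\mathcal E(-5)$ has no cohomology, so Lemma 1.2 applies with $n=0$.

A line $\ell\not\subset S$ is $6$-secant exactly when $\mathcal I_S(5)|_\ell$ has a quotient $\mathcal O_\ell(-1)$, that is, when $\ell$ is negative. No negative line lies on $S$, since $W$ has rank 2 along it. ∎

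**Corollary 2.6.** *There are smooth blown-up K3 surfaces in $\mathbb P^4$ with $d=13$, $\pi=16$ and $H=H_{\min}-7E_0-\sum_1^{10}E_i$.*

*Proof.* Let $X\subset\mathbb P(\mathcal E)$ be the intersection of four general members of $|\xi|$. It is smooth off $\widetilde\Gamma$ by Bertini's theorem. It is smooth along $\widetilde\Gamma$ because one more equation cuts out that smooth curve.

The projection embeds $X$ in $\mathbb P^4$, unless the span of the four sections contains the 3-dimensional kernel of $W\to\mathcal E(x)$ for some $x\in\Gamma$. This is three conditions for each point of a curve, so in general it does not happen.

By (2.4), $X$ has degree 13 and $K_X=\Gamma$, so $\pi=16$. The sequence $0\to\mathcal E^\vee\to4\mathcal O\to\mathcal I_X(5)\to0$ gives $q=h^1(\mathcal E)=0$. By Lemma 2.5 the components of $\Gamma$ are disjoint $(-1)$-curves, and contracting them leaves a K3 surface. ∎

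**Proposition 2.7.** *There are smooth regular proper elliptic surfaces in $\mathbb P^4$ with $d=12$, $\pi=14$, $\chi=3$, of each of the types*
$$\text{a)}\ \ H=H_{\min}-2E_0-\sum_1^4E_i,\qquad\qquad\text{b)}\ \ H=H_{\min}-\sum_1^5E_i.$$

*Proof.* Consider the finite map $\nu:\mathbb P^1\times\mathbb P^2\to\mathbb P^4$,
$$\nu(t,y)=(t_0y_0:\ t_1y_0:\ t_0y_1:\ t_0y_2+t_1y_1:\ t_1y_2),$$
whose image is a cubic threefold. Put $\Lambda=\{y_0=0\}\subset\mathbb P^2$. Over the plane $\Pi_0=\{x_0=x_1=0\}$, the map $\nu$ is the double cover $\mathbb P^1\times\Lambda\to\operatorname{Sym}^2\Lambda$. Elsewhere it is an embedding.

Put $\mathcal L=\nu_*\mathcal O(4,0)$. Duality for $\nu$ gives $\mathcal Ext^1(\mathcal L,\mathcal O)=\nu_*\mathcal O(-1,2)$. So a vector $\sigma$ of five cubics in $y$ with $\sum\sigma_i\nu_i=0$ defines an extension
$$0\to\Omega^1(2)\to\mathcal G\to\mathcal L\to0.$$
The sheaf $\mathcal G$ has projective dimension $\le1$, and $\theta=\mathcal Ext^1(\mathcal G,\mathcal O)$ satisfies
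$$\theta(1)=\operatorname{coker}\big(\sigma:5\mathcal O\to\nu_*\mathcal O(0,3)\big).$$
We choose $\sigma$ and a coordinate point $P$ as follows, with general quadrics $k,k'$ and general linear forms $l,l'$.

**a)** $\sigma=(y_1k,\ y_2k',\ -y_0k,\ 0,\ -y_0k')$ and $P=(0:0:0:1:0)$. The cubics vanish at four reduced points, and they cut a base point free pencil on $\Lambda$.

**b)** $\sigma=(0,\ y_1^2l+y_2k,\ y_2m,\ -y_1m,\ y_1^2l'-y_0k)$ with $m=y_0l+y_2l'$, and $P=(1:0:0:0:0)$. The cubics cut the complete series on $\Lambda$. Their zero scheme is the degeneracy scheme of
$$\begin{pmatrix}y_0&y_2&y_1^2\\ l'&-l&k\end{pmatrix},$$
which by Bertini's theorem consists of five reduced points.

In both cases $\sigma$ does not vanish on $\nu^{-1}(P)$. This fibre consists of two reduced points in case a), and of one in case b).

*Step 1: the sheaf $\theta$.* Off $\Pi_0$, it is the sum of the sheaves $\mathcal O(-1)$ on the lines $\nu(\mathbb P^1\times\{y\})$ with $\sigma(y)=0$. These lines are disjoint and miss $\Pi_0$.

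Near $\Pi_0$ the vector $\sigma$ has no zero, so $\theta$ is locally a quotient of $\nu_*\mathcal O/\mathcal O\cdot1$. This module is killed by $x_0$ and $x_1$. Indeed, by the $GL_2$-symmetry of $\nu$ we may work where $x_2=1$. There $\nu_*\mathcal O$ is generated by $1$ and $t=t_1/t_0$, with
$$t^2=x_3t-x_4,\qquad x_0t=x_1,\qquad x_1t=x_1x_3-x_0x_4.$$

The restriction of $\nu_*\mathcal O(0,3)$ to $\Pi_0=\operatorname{Sym}^2\Lambda$ is the cokernel of the multiplication map $2\mathcal O(-1)\to H^0(\mathcal O_\Lambda(3))\otimes\mathcal O$. So in case b), $\theta$ vanishes near $\Pi_0$.

In case a), $\theta(1)|_{\Pi_0}$ is the cokernel of a $2\times2$ matrix of linear forms. Its support consists of the degree 2 divisors contained in a member of the pencil. This set is an image of $\Lambda$, hence irreducible. It meets the line of divisors through a general point twice, so it is a smooth conic. On this conic $\theta$ is a line bundle with $\chi=0$.

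Thus $\theta$ is a line bundle of degree $-1$ on each component of a smooth curve $\Gamma$. This curve consists of four lines and a conic in case a), and of five lines in case b).

*Step 2: a sheaf of rank 3.* Let $e:\Omega^1(2)\subset5\mathcal O(1)\to\mathcal O(1)$ be the projection to the coordinate in which $\sigma$ is zero. Its image is $\mathcal I_P(1)$. Its kernel $\mathcal N$ is the syzygy sheaf of four coordinates, so $\mathcal N$ is globally generated and $H^1(\mathcal N)=0$. Since $e(\sigma)=0$, the map $e$ extends to $\mathcal G$.

The extension is surjective. Near $P$, the sheaf $\mathcal L$ is the sum of the structure sheaves of the smooth branches $\{\varphi=0\}$ of the cubic. Lift a generator of one summand to $\gamma\in\mathcal G$. Then $\varphi\gamma\in\Omega^1(2)$ restricts to $\sigma$ on that branch, up to a unit, so it is nonzero at $P$. Hence $e(\varphi\gamma)=\varphi\,e(\gamma)$ has nonzero differential at $P$, and $e(\gamma)$ is a unit.

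Put $\mathcal E=\ker(\mathcal G\to\mathcal O(1))$. Then $c_1(\mathcal E)=5$, $\mathcal Ext^1(\mathcal E,\mathcal O)=\theta$, and $\mathcal E(-5)$ has no cohomology. Moreover
$$0\to\mathcal N\to\mathcal E\to\mathcal L\xrightarrow{\ h\ }\mathbb C_P\to0$$
is exact, with $h$ nonzero on each branch.

The sheaf $\mathcal L$ is $0$-regular, so it has a linear presentation. Its quotient by the sections killed by $h$ is therefore $\mathcal O_\Pi$ for a linear space $\Pi$. This space consists of the points $x$ such that the functional $h$ on $H^0(\mathcal L)$ factors through the fibre $\mathcal L(x)$.

Now $H^0(\mathcal L)$ is the space of binary quartics, which separates subschemes of length 4 in $\mathbb P^1$. The fibres of $\nu$ embed in $\mathbb P^1$ and have length $\le2$. It follows that:

- in case a), $\Pi=\{P\}$ and $\mathcal E$ is globally generated;
- in case b), $\Pi$ is the plane $\nu(\{(1:0)\}\times\mathbb P^2)$, and $H^0(\mathcal E)$ generates $\ker(\mathcal E\to\mathcal O_\Pi)$.

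*Step 3: smoothness.* Let $s,s'$ be general sections of $\mathcal E$. We show that $\mathcal E/(s,s')$ is everywhere locally free or the ideal of a smooth surface.

Off $\Gamma$, and also off $P$ in case b), we use Lemma 1.1. Its hypothesis needs checking only along $\Pi$ in case b), where the sections generate $2\mathcal O\oplus\mathcal I_\Pi$. There $\mathcal Z$ is smooth at $(x,s)$ unless $s$ vanishes in the 4-dimensional fibre of that sheaf. As $x$ varies in $\Pi$, such sections form a set of codimension $\ge2$.

Near $x\in\Gamma$, the sheaf $\mathcal E$ is the cokernel of $(z_1,z_2,z_3,0):\mathcal O\to4\mathcal O$, where the $z_i$ are equations of $\Gamma$. The image of the differential of this relation is a hyperplane $F_x\subset\mathcal E(x)=\mathbb C^4$. Suppose $s(x),s'(x)$ are independent and not both in $F_x$. Then $\mathcal E/(s,s')$ is the cokernel of $(f_1,f_2):\mathcal O\to2\mathcal O$ with $df_1\wedge df_2\ne0$, as required.

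Where $\mathcal E$ is globally generated, this condition fails in codimension 2. So a general pair satisfies it at all such points of $\Gamma$. In case b) there remain the five points of $\Gamma\cap\Pi$. There the relation is $(\sigma,\varphi)\in\mathcal N\oplus\mathcal O$ with $d\varphi\ne0$. So the sections of $\mathcal N$ span a hyperplane different from $F_x$, and a general pair again satisfies the condition.

Finally consider $P$ in case b). Choose coordinates $z_1,z_2,z_3$ on the cubic with $\Pi=\{z_1=0\}$. Choose a frame $e_1,e_2,e_3$ of $\mathcal E$ that maps to $z_1,z_2,z_3\in\mathcal L$, with $e_1$ a global section. Some global section of $\mathcal N$ has linear part $z_3e_2-z_2e_3$. With $e_1$ it defines a surface smooth at $P$, so a general pair does too.

We thus obtain (1.3) with $S$ smooth. From $\chi(\mathcal L(j))=(j+5)\binom{j+2}2$ we get $\chi(\mathcal O_S(j))=3,2,13$ for $j=0,1,2$. So $d=12$, and Lemma 1.2 applies with $n=5$. ∎

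## 3. The K3 surfaces of degree 14

**Proposition 3.1.** *There are smooth blown-up K3 surfaces in $\mathbb P^4$ with $d=14$, $\pi=19$, $K^2=-15$ and*
$$H=H_{\min}-4E_0-2\sum_1^4E_i-\sum_5^{14}E_j,$$
*where $|H_{\min}|$ is very ample of degree $56$ and dimension $29$.*

**The construction.** Let $\mathbb C^6$ have a basis $e_{ij}$ indexed by the pairs in $\{1,2,3,4\}$. Put $V=\mathbb C^6/\langle\mathbf 1\rangle$ with $\mathbf 1=\sum e_{ij}$. We always write $\{i,j,k,l\}=\{1,2,3,4\}$. In $\mathbb P^4=\mathbb P(V)$ consider the six points $p_{ij}=[e_{ij}]$ and the planes
$$P_i=\langle p_{ij},p_{ik},p_{il}\rangle=\{x_{jk}=x_{jl}=x_{kl}\},\qquad R_i=\langle p_{jk},p_{jl},p_{kl}\rangle=\{x_{ij}=x_{ik}=x_{il}\}.$$
Then $P_i\cap P_j=R_k\cap R_l=\{p_{ij}\}$. The four planes $P_i$ impose at most $40-6$ conditions on cubics. So they lie on a cubic $X$, which is singular at each $p_{ij}$.

Fix a general $\tau\in\mathbb C^6$ and put $T=\mathbb C^6/\langle\mathbf 1,\tau\rangle$. Coordinatewise multiplication gives a pencil of surjections
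$$M_t:V\to T,\qquad M_t(x)=(\tau-t)x,\quad M_\infty(x)=x.$$
The kernel of $M_t$ is spanned by $\big(1/(\tau_{ij}-t)\big)$, read as $e_{ij}$ for $t=\tau_{ij}$ and as $\tau$ for $t=\infty$. So the $4\times2$ matrix $(M_0(x),M_\infty(x))$ drops rank along a rational normal quartic $E_0$ through the $p_{ij}$. As $[\tau]\notin X$, Bézout's theorem gives $E_0\cap X=\{p_{ij}\}$.

Let $\mathcal G$ be the cokernel of this matrix $2\mathcal O(-1)\to T\otimes\mathcal O$. Off $E_0$ it is a rank 2 bundle with $c_1=2$.

For $i<j$ write $x=x'+x''$ with $x'\in P_i$ and $x''\in P_j$, and put
$$u_{ij}(x)=M_{\tau_{ij}}(x').$$
This is well defined because $M_{\tau_{ij}}(e_{ij})=0$. As a section of $\mathcal G(1)$ it also equals $-M_{\tau_{ij}}(x'')$, so it vanishes on $P_i$ and on $P_j$.

Take a general $g\in T$ and general quadrics $Q_{kl}$ containing $P_k\cup P_l$, and set
$$s=Xg+\sum_{i<j}Q_{kl}\,u_{ij}.$$
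Let $Z$ be defined by the maximal minors of the $4\times3$ matrix $(M_0,M_\infty,s)$. It contains $E_0$ and the four planes $P_i$. Off $E_0$ it is the zero scheme of $s\in H^0(\mathcal G(3))$. Our surface $S$ is the closure of $Z\setminus\bigcup P_i$.

**Lemma 3.2.** *$Z\cap X$ contains ten disjoint lines, which miss the planes $R_i$ and lie in no $P_i$. Moreover, $u_{23}$ and $u_{24}$ generate $\mathcal G(1)$ at a general point of $P_1$.*

*Proof.* Let $b\in\mathbb P^2=\mathbb P(\mathbb C^4/\langle\mathbf 1\rangle)$ have all differences $b_{ij}=b_i-b_j$ nonzero. For $q\in U=\mathbb C^4/\langle\mathbf 1,b\rangle$, the slopes
$$x_{ij}=(q_i-q_j)/b_{ij}$$
of the sides of the quadrangle with vertices $(b_i,q_i)$ describe a line $\ell_b\cong\mathbb P(U)$. It meets $P_i$ only at the point $z_i$ given by the $i$-th unit vector. These four points are distinct, so $\ell_b\subset X$.

The line $\ell_b$ misses $R_i$, since the four vertices are never collinear. Distinct lines $\ell_b$ are disjoint, since the slopes determine a non-collinear quadrangle up to translation and dilation.

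Put $[q,q']=\det(\mathbf 1,b,q,q')$ and $w_i=[z_i,x]$. For $x\in\ell_b$ the map $M_t:U\to\mathcal G(x)$ kills $x$. So it equals $[\,\cdot\,,x]\,\eta_t$, where $\eta_t=\eta_0-t\eta_\infty$. Writing $x$ in the basis $z_i,z_j$ gives
$$u_{ij}=\pm\,w_iw_j\,\eta_{\tau_{ij}}/b_{kl}\qquad\text{on }\ell_b. \tag{3.1}$$

The preimage $\widetilde U\subset\mathbb C^6$ of $\ell_b$ projects isomorphically to the coordinates $\{12,23,34\}$, and also to the other three. So $\widetilde U+\tau\widetilde U=\mathbb C^6$ when $\tau=e_{12}+e_{23}+e_{34}$, and hence for general $\tau$ and $b$. Then $\eta_0,\eta_\infty$ are independent, and (3.1) at $x=z_1$ proves the last claim of the lemma.

Next, $x_{12}-x_{14}=\pm w_3\,b_{24}/(b_{12}b_{14}b_{24})$ on $\ell_b$, and similarly for the other differences. Let $o_i\in\mathbb P^2$ be the point $b_j=b_k=b_l$. It follows that
$$Q_{34}=\frac{w_3w_4\,c_{12}(b)}{b_{12}^2\,b_{13}b_{14}b_{23}b_{24}},$$
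where $c_{12}$ is a general conic through $o_3$ and $o_4$, and similarly for the other $Q_{kl}$. Absorb the signs into the $c_{ij}$ and put $\beta=\prod_{i<j} b_{ij}$. By (3.1), $\ell_b\subset Z$ whenever $b$ is a zero of the pair of septics
$$\Phi=\sum_{i<j}(1,\tau_{ij})\;c_{ij}\,\beta/b_{ij}.$$

Off $\{\beta=0\}$ these zeros are simple, by Bertini's theorem. On the line $b_{ij}=0$ only one term of $\Phi$ survives. It vanishes only at $o_k$, at $o_l$, and at the point $b_{ij}=b_{kl}=0$. The last point is a simple zero, because $\tau_{ij}\ne\tau_{kl}$.

At $o_4$ both septics have order $\ge3$, and their cubic parts have no common zero. Indeed, in the directions of the three lines through $o_4$ exactly one term is nonzero. In any other direction, vanishing imposes two conditions on $c_{12},c_{13},c_{23}$. So each $o_i$ counts $9$ times, and there remain $49-4\cdot9-3=10$ zeros. ∎

**Lemma 3.3.** *Each plane $R_i$ contains a smooth conic $E_i\subset Z\cap X$ that misses the points $p_{jk}$.*

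*Proof.* Use coordinates $x_{12},x_{13},x_{23}$ on $R_4$, the others being zero. The planes $P_1,P_2,P_3$ cut out the coordinate triangle, and $P_4$ cuts out the point $(1:1:1)$. So $R_4\subset X$.

On $R_4$ all three columns $M_0,M_\infty,s$ lie in $\langle e_{12},e_{13},e_{23}\rangle$. So $Z\cap R_4$ is given by one quintic determinant. This is $x_{12}x_{13}x_{23}$ times a conic through $(1:1:1)$.

On $R_4$ we have $u_{12}=(\tau_{13}-\tau_{12})x_{13}e_{13}$ and $Q_{34}=x_{12}m$, where $m$ is an arbitrary linear form vanishing at $(1:1:1)$. So $Q_{34}u_{12}$ contributes a nonzero multiple of $x_{12}m$ to the conic. Likewise $Q_{24}u_{13}$ and $Q_{14}u_{23}$ contribute $x_{13}m'$ and $x_{23}m''$. The conic is therefore a general one through $(1:1:1)$. ∎

**Lemma 3.4.** *Near $P_i$, the scheme $Z$ is reduced and $S$ is a smooth surface. The set $S\cap P_i$ is a sextic curve $D_i$, along which $S$ and $P_i$ cross normally off the points $p_{ij}$.*

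*Proof.* Take $i=1$, with coordinates $x_{12},x_{13},x_{14}$ on $P_1$, the others being zero. Put $P^\circ=P_1\setminus\{p_{12},p_{13},p_{14}\}$. The normal derivative of $s$ along $P^\circ$ is a map $ds:2\mathcal O(1)\to\mathcal G(3)$. Its determinant $\delta$ is a sextic. We first show that $\delta=0$ is smooth on $P^\circ$.

On $P_1$ the sheaf $\mathcal G$ has the trivial quotient $\mathbb C^3/\langle\mathbf 1,\tau\rangle$ given by the coordinates $23,24,34$. In it, $u_{23},u_{24},u_{34}$ become nonzero multiples of $x_{14},x_{13},x_{12}$. So at each $x\in P^\circ$ one of them, say $u_{kl}$, is nonzero. Varying $Q_{1j}$ then adds to $ds(x)$ an arbitrary map with image in $\langle u_{kl}(x)\rangle$.

The derivative $du_{12}$ is invertible exactly where $e_{23},e_{24}$ generate $\mathcal G$. So its determinant is a nonzero multiple of the member $t=\tau_{34}$ of the pencil
$$\sum_{\text{cyclic in }2,3,4}(\tau_{12}-t)(\tau_{14}-\tau_{13})\,x_{13}x_{14}.$$
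For $u_{13}$ and $u_{14}$ we get $t=\tau_{24}$ and $t=\tau_{23}$. These three conics are smooth, and their only common point on $P^\circ$ is $v=(1:1:1)$. The choice $s=Q_{34}u_{12}$ shows that a general $\delta$ is not singular at $v$.

For $x\ne v$, regard $\delta(x)$ as a quadratic form in the parameters $(g,Q_{kl})$. The possible matrices $ds(x)$ include a 2-dimensional space of singular matrices and an invertible matrix. So the form has rank $\ge2$. By Lemma 3.2 it has rank $4$ off a curve.

The universal hypersurface $\{\delta(x)=0\}$ is smooth except where the parameters lie in the kernel of this form. By the rank bounds, those points do not dominate the parameter space. So a general $\delta$ is smooth on $P^\circ$.

At a zero of $\delta$ in $P^\circ$, the map $ds$ therefore has rank one. With suitable local equations $y_1,y_2$ of $P_1$ and a suitable frame, $s=(y_1,\,y_2\tilde\delta)$, where $\tilde\delta$ extends $\delta$. So $S=\{y_1=\tilde\delta=0\}$ is smooth and crosses $P_1$ normally.

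It remains to treat $p_{12}$, in the chart $x_{12}=1$, $x_{34}=0$. Modulo the first two columns, every term of $s$ except $Q_{34}u_{12}$ vanishes there to order two. Since $M_\infty(p_{12})=e_{12}\neq0$, the scheme $Z$ is defined by a $3\times2$ matrix. After column operations, its columns have linear parts $M_{\tau_{12}}(x')$ and $M_{\tau_{12}}(x'')$ in $T/\langle e_{12}\rangle$.

These linear parts fill the distinct planes $\langle e_{13},e_{14}\rangle$ and $\langle e_{23},e_{24}\rangle$. In suitable coordinates they are $(y_1,y_2,0)$ and $(0,y_3,y_4)$. So the tangent cone of $Z$ lies in the union of three planes
$$y_1y_3=y_1y_4=y_2y_4=0.$$
Hence $Z$ is a Cohen–Macaulay surface of multiplicity $\le3$ at $p_{12}$. Such a surface is locally connected in codimension one. So it has a third component, which meets both $P_1$ and $P_2$ in curves. This component is $S$. It has multiplicity one, so it is smooth. ∎

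*Proof of Proposition 3.1.* Every component of $S$ has dimension $\ge2$, and so meets $P_1$. By Lemma 3.4, $S$ is a smooth surface along the connected curve $D_1$. Hence $S$ is an irreducible surface. It follows that $Z$ is reduced and Cohen–Macaulay, with Hilbert–Burch resolution
$$0\to2\mathcal O(-6)\oplus\mathcal O(-8)\to4\mathcal O(-5)\to\mathcal I_Z\to0. \tag{3.2}$$
So $\deg S=18-4=14$. Also $S\not\subset X$, since $Z$ lies on no cubic.

Let $E_5,\dots,E_{14}$ be the lines of Lemma 3.2. The curves $E_0,\dots,E_{14}$ lie on $S$ and are pairwise disjoint. Since $42=4\cdot6+4\cdot2+10$, we have an equality of cycles
$$X\cdot S=\sum_1^4D_i+\sum_1^{14}E_i. \tag{3.3}$$

We can now finish the proof of smoothness.

- On $X\setminus\bigcup P_i$, the surface $S$ is Cohen–Macaulay and its Cartier divisor $S\cap X$ is smooth by (3.3). So $S$ is smooth there.
- Off $X\cup E_0$, the sections $Xg$ generate $\mathcal G(3)$, and Bertini's theorem applies.
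- On $E_0\setminus X$ the fibres of $\mathcal G$ have dimension 3, so a general $s$ vanishes in none of them. Then $S$ is locally cut out by two of three equations of $E_0$, and is smooth.

Dualizing (3.2) gives a map $\mathcal O_Z(3)\to\omega_Z$ whose cokernel is a line bundle on $E_0$. Off the points $p_{ij}$, the normal crossings give $\omega_S=\omega_Z|_S(-\sum D_i)$. With (3.3), this yields
$$K_S\sim3H+E_0-\sum_1^4D_i\sim\sum_0^{14}E_i.$$
So the $E_i$ are $(-1)$-curves, $K^2=-15$, $HK=22$ and $\pi=19$. By (1.1), $\chi=2$. Contracting the $E_i$ therefore gives a K3 surface, on which
$$H_{\min}^2=14+16+4\cdot4+10=56.$$

For an irreducible curve $C$ on this K3 surface, $H_{\min}C$ is at least the degree of the strict transform of $C$. So it is positive, and it is at least $3$ when $C$ is a smooth elliptic curve. By Saint-Donat's criterion $H_{\min}$ is very ample, and $\dim|H_{\min}|=29$ by Riemann–Roch. ∎

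**Remark 3.5.** Abo and Ranestad [2] found irregular elliptic surfaces with $d=12$ and $\pi=13$, using another bundle with Chern classes $(5,12,12)$. They differ from the regular surfaces of Proposition 2.1.
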